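\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\orn}{\operatorname{or}}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\kg}{\kappa^{\mathrm b}_G}
\newcommand{\ks}{\kappa^{\mathrm b}_\Sigma}
\newcommand{\wrho}{\widetilde\rho}

\begin{document}

\title[Order preserving representations]{Order preserving representations via point symmetries and ideal polygons}
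\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Simon, Burger, Hartnick, Iozzi and Wienhard proved that a representation of a surface group into a simple Hermitian Lie group is strictly order preserving exactly when it is weakly maximal with positive Toledo invariant. We give a short proof which uses only textbook facts about Lie groups and bounded cohomology. It rests on two observations: every element of a Hermitian group is a point symmetry times an element fixing the base point, and all triangulations of an ideal polygon have the same number of triangles. We also obtain direct proofs of uniformity, discreteness and closedness, and of the causal characterization in tube type.
\end{abstract}
\maketitle

\section{Introduction}

A hyperbolic structure makes a surface group act on the circle, and the lifted action on the line allows one to compare group elements. It was discovered in \cite{Order} that the resulting orders single out the weakly maximal representations of \cite{WM}. The proof given there draws on substantial results from several earlier articles. Our purpose is to give a simpler one, which assumes none of these results.

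\subsection{The ordered group of a surface}
Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, with $\chi(\Sigma)<0$, and put $\Gamma:=\pi_1(\Sigma)$. If $\partial\Sigma\neq\emptyset$, let $\widehat\Gamma:=\Gamma$. Otherwise let $\widehat\Gamma$ be the central $\ZZ$-extension of $\Gamma$ in which the relator $\prod[a_i,b_i]$ generates the kernel. Set $\Lambda:=[\widehat\Gamma,\widehat\Gamma]$. Given a homomorphism $\rho\colon\Gamma\to G$ and a central extension $\check G$ of $G$, lifting the images of the generators yields $\wrho\colon\widehat\Gamma\to\check G$, and $\wrho|_\Lambda$ does not depend on the choices.

Fix a \emph{hyperbolization} $\rho_h\colon\Gamma\to\PSL(2,\RR)$, that is, the holonomy of a complete hyperbolic structure on the interior of $\Sigma$ inducing the given orientation. The universal covering of $\PSL(2,\RR)$ acts on $\RR$, covering the action on $\RR\mathbb P^1=\RR/\ZZ$. For $q\in\NN_0$, the bi-invariant order $\leq_{q,\Sigma}$ on $\Lambda$ is defined by
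\[
\gamma>_{q,\Sigma}e\quad\Longleftrightarrow\quad\wrho_h(\gamma)x>x+q\ \text{ for all }x\in\RR .
\]

\subsection{Hermitian groups and weak maximality}
Let $G$ be a connected simple Lie group of Hermitian type with finite center, $\kg$ its bounded K\"ahler class and $\check G$ its connected central $\ZZ$-extension. The pullback of $\kg$ to $\check G$ is $[df]$ for a nonzero continuous homogeneous quasimorphism $f\colon\check G\to\RR$. For $G=\PSL(2,\RR)$ the class $\kg$ is given by half the orientation cocycle $\orn$ of the circle, and $f$ is the translation number $\tau$. We put $\ks:=\rho_h^*\kappa^{\mathrm b}_{\PSL(2,\RR)}$ and $f_\Sigma:=\tau\circ\wrho_h$.

All cohomology has real coefficients. For $\alpha\in\hb^2(\Gamma)\cong\hb^2(\Sigma)\cong\hb^2(\Sigma,\partial\Sigma)$, let $\T(\alpha)$ be its value on the fundamental class. The \emph{Toledo invariant} of $\rho\colon\Gamma\to G$ is $\T(\rho):=\T(\rho^*\kg)$, see \cite{BIW}, and $\rho$ is \emph{weakly maximal} \cite{WM} if
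\[
\T(\rho)=2\,\|\rho^*\kg\|\,|\chi(\Sigma)| .
\]

By an order on $\check G$ we mean a bi-invariant partial order, and we write $\check G^+:=\{g\geq e\}$. An element $g\in\check G^+$ is \emph{dominant} \cite{EP} if every element of $\check G$ lies below some $g^n$, $n\geq1$. The set $\check G^{++}$ of dominants is the set of strictly positive elements of the \emph{associated Archimedean order}. An order is \emph{sandwiched} by $f$ if $\{f\geq C\}\subset\check G^+$ for some $C>0$. It is \emph{continuous} if $\check G^+$ is closed and is topologically generated, as a semigroup, by its intersection with any neighborhood of $e$. We call it \emph{positive} if $\check G^+\neq\{e\}$ and $f\geq0$ on $\check G^+$. Finally, a homomorphism is \emph{strictly order preserving} if it maps elements $>e$ to elements $>e$.

The following is the main theorem of \cite{Order}, where it is Theorem~1.7.

\begin{thm}\label{thm:main}
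Let $\preceq$ be the Archimedean order associated with a positive continuous order on $\check G$, or with any order sandwiched by $f$. For a representation $\rho\colon\Gamma\to G$ the following are equivalent:
\begin{enumerate}
\item $\rho$ is weakly maximal and $\T(\rho)>0$.
\item $\wrho\colon(\Lambda,\leq_{q,\Sigma})\to(\check G,\preceq)$ is strictly order preserving for some $q\in\NN_0$.
\end{enumerate}
\end{thm}

\begin{rem}
Positivity is only a choice of sign, left implicit in \cite{Order}: of a nontrivial continuous order and its opposite, exactly one is positive (Proposition~\ref{prop:sandwich}).
\end{rem}

The proof in \cite{Order} combines three results. We keep this outline, and replace the proof of each by an elementary argument.

\emph{Continuous orders are sandwiched.} Ben Simon and Hartnick \cite{BSH} prove this using Vinberg's minimal cone, strongly orthogonal roots and a separate analysis of $\widetilde{\mathrm{SL}}_2(\RR)$. We read it off from a single identity, \eqref{eq:symmetry}, which expresses Cartan's observation that a transvection is a product of two point symmetries.

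\emph{An order determines the quasimorphism sandwiching it.} In \cite{BSH,Order} the quasimorphism is reconstructed as a relative growth function. We only observe that a suitable difference of quasimorphisms is bounded below.

\emph{Weak maximality means that $f\circ\wrho$ is a nonnegative multiple of $f_\Sigma$ on $\Lambda$.} This is \cite[Proposition~3.2]{WM}, which relies on $L^\infty$-cocycles on the circle and an integral formula for the Toledo invariant. Calegari \cite{Faces} has another approach, through immersed surfaces, Scott's separability theorem and Bavard duality. We count the triangles in a polygon.

\subsection{Uniformity and causal orderings}
The same methods give the complements to Theorem~\ref{thm:main} found in \cite{Order}. There, the next statement is derived from the results of \cite{WM}, among them a rationality theorem which requires the structure of the Zariski closure of $\rho(\Gamma)$. We use a linear recurrence instead.

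\begin{thm}\label{thm:uniform}
In Theorem~\ref{thm:main} one can choose $q$ depending only on $G$ and the order. The representations satisfying \textup{(1)} and \textup{(2)} are faithful, have discrete image, and form a closed subset of $\operatorname{Hom}(\Gamma,G)$.
\end{thm}

If $G$ is of tube type, the Shilov boundary $\check S$ has an invariant causal structure \cite{Kaneyuki}, whose sign we fix in \S\ref{sec:causal}, and $\check G$ acts on the universal covering $\check R$ of $\check S$. Write $x<y$ if $x\neq y$ and a causal curve in $\check R$ leads from $x$ to $y$. We recover \cite[Theorem~1.10]{Order}:

\begin{thm}\label{thm:causal}
For $G$ of tube type there is $q=q(G)$ such that $\rho$ is weakly maximal with $\T(\rho)>0$ if and only if $\wrho(\gamma)x>x$ for all $\gamma>_{q,\Sigma}e$ and all $x\in\check R$.
\end{thm}

\subsection{Plan of the article}
Section~\ref{sec:orders} deals with orders and Section~\ref{sec:wm} with surfaces; together they contain the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:uniform} and~\ref{thm:causal} are proved in Section~\ref{sec:complements}.

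\section{Quasimorphisms and continuous orders}\label{sec:orders}

\subsection{Comparing quasimorphisms}
For a function $\varphi$ on a group let $d\varphi(g,h):=\varphi(g)+\varphi(h)-\varphi(gh)$ and $D(\varphi):=\|d\varphi\|_\infty$. Recall that a homogeneous quasimorphism $\varphi$ is conjugation invariant, is additive on commuting elements, and vanishes on any subgroup on which it is bounded below. Its class $[d\varphi]\in\hb^2$ is zero if and only if $\varphi$ is a homomorphism \cite[Chapter~2]{scl}.

\begin{lemma}\label{lem:proportional}
Let $\varphi\neq0$ and $\psi$ be homogeneous quasimorphisms on a group, and let $q\geq0$. If $\psi>0$ on $\{\varphi>q\}$, then $\psi=\lambda\varphi$ with $\lambda>0$.
\end{lemma}

\begin{proof}
Pick $a$ with $\varphi(a)>q$, and put $\lambda:=\psi(a)/\varphi(a)>0$ and $\delta:=\psi-\lambda\varphi$. Let $Q:=q+\varphi(a)+2D(\varphi)$. For any $g$ there is $m\in\ZZ$ with $q<\varphi(ga^m)\leq Q$, and then $\delta(ga^m)>-\lambda Q$. Since $\delta(a)=0$, we get $\delta(g)>-\lambda Q-D(\delta)$. Thus $\delta$ is bounded below, hence zero.
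\end{proof}

The next lemma and its proof are from \cite{BSH,BSH2}.

\begin{lemma}\label{lem:dominants}
If an order on $\check G$ satisfies $\{f\geq C\}\subset\check G^+$ with $C>0$, then $f\geq0$ on $\check G^+$, and $\{f\geq C\}\subset\check G^{++}\subset\{f>0\}$.
\end{lemma}

\begin{proof}
If $g\geq e$ and $f(g)<0$, then $g^{-n}\geq e$ for large $n$, so $g^n=e$, which is absurd. If $f(g)\geq C$, then $f(h^{-1}g^n)\to\infty$ for every $h$, so $g$ is dominant. If $g$ is dominant, choose $h$ with $f(h)>D(f)$ and $n\geq1$ with $g^n\geq h$. Then $nf(g)\geq f(h)+f(h^{-1}g^n)-D(f)>0$.
\end{proof}

\subsection{Point symmetries}
Let $\fg=\fk\oplus\fp$ be a Cartan decomposition and $\check K<\check G$ the connected subgroup with Lie algebra $\fk$, so that $\check G=\exp(\fp)\check K$. As $G$ is Hermitian, $\fk=\RR J\oplus[\fk,\fk]$, where $J$ is central in $\fk$ and $\operatorname{ad}J$ is a complex structure on $\fp$ \cite[Chapters~VI and~VIII]{Helgason}. The connected subgroup with Lie algebra $[\fk,\fk]$ is compact. Hence $f$ vanishes on it, and it equals $\exp\Bb$ for a bounded set $\Bb\subset[\fk,\fk]$. Thus every element of $\check K$ has the form $\exp(tJ+Y)$ with $t\in\RR$ and $Y\in\Bb$, and
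\[
f(\exp(tJ+Y))=\theta t,\qquad\text{where }\theta:=f(\exp J).
\]

The \emph{point symmetry} $s:=\exp(\pi J)$ acts on $\fp$ by $-1$. So for $X\in\fp$ and $k\in\check K$,
\begin{equation}\label{eq:symmetry}
\exp(2X)\,k=\big(\exp(X)\,s\exp(-X)\big)\cdot s^{-1}k .
\end{equation}
Consequently every $g\in\check G$ can be written, with $s'$ conjugate to $s$ and $Y\in\Bb$, as
\begin{equation}\label{eq:normal}
g=s'\exp(tJ+Y),\qquad\text{and then}\quad|f(g)-\theta(\pi+t)|\leq D(f).
\end{equation}
Since $f$ is unbounded, $\theta\neq0$. We choose the sign of $J$ so that $\theta>0$.

\begin{lemma}\label{lem:cone}
Let $W\subset\fg$ be a cone with $J$ in its interior. A conjugation invariant semigroup $M\subset\check G$ containing $\exp W$ contains $\{f\geq C\}$ for some $C>0$.
\end{lemma}

\begin{proof}
In \eqref{eq:normal} we have $s'\in M$, because $\pi J\in W$. If $f(g)$ is large then so is $t$, and $tJ+Y=t(J+Y/t)\in W$ because $\Bb$ is bounded.
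\end{proof}

A continuous order supplies such a cone by a classical argument, cf.~\cite{Vinberg}.

\begin{prop}\label{prop:sandwich}
Of a nontrivial continuous order on $\check G$ and its opposite, exactly one is positive, and that one is sandwiched by $f$.
\end{prop}

\begin{proof}
Let $W:=\{X\in\fg\colon\exp(tX)\in\check G^+\text{ for all }t\geq0\}$. This is an $\Ad$-invariant cone with $W\cap-W=\{0\}$, and it is convex by the Lie product formula, $\check G^+$ being closed. By local generation there are nonzero $X_n\to0$ with $\exp X_n\in\check G^+$. We may assume that $X_n/\|X_n\|\to X$. Then $\exp(tX)=\lim(\exp X_n)^{\lfloor t/\|X_n\|\rfloor}$, so $0\neq X\in W$.

The span of $W$ is therefore a nonzero ideal, so $W$ has an interior point. Averaging it over the compact group $\Ad(\check K)$ gives an interior point which commutes with $\fk$, hence lies in $\RR J$, and which is nonzero since $W\neq\fg$. By Lemma~\ref{lem:cone}, the order or its opposite is sandwiched by $f$. That order is positive by Lemma~\ref{lem:dominants}, while the positive elements of the other include $\{f\leq-C\}$.
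\end{proof}

\section{Weakly maximal representations}\label{sec:wm}

We use two general properties of bounded cohomology of discrete groups; see \cite[\S\S7.5, 8.6]{Monod} and \cite[Chapters~4 and~5]{Frigerio}.
\begin{itemize}
\item[(B1)] A homomorphism with amenable kernel, whose image is normal with amenable quotient, induces an injection on $\hb^2$. In particular $\hb^2(\Gamma)\to\hb^2(\Lambda)$ is injective.
\item[(B2)] If $\Gamma$ acts on a set $\Ll$ with amenable stabilizers, then the complex of bounded alternating invariant functions on $\Ll^{\bullet+1}$ computes $\hb^\bullet(\Gamma)$ isometrically, via pullback along any orbit map. The class of a cocycle $c$ in $\hb^2(\Sigma)$ is obtained by evaluating $c$ on the images of the vertices of a singular simplex under any equivariant map of sets $r\colon\widetilde\Sigma\to\Ll$.
\end{itemize}

For countable $\Ll$, the norm of $\alpha\in\hb^2(\Gamma)$ is attained by a cocycle on $\Ll^3$. Indeed, take representatives $c_n$ with $\|c_n\|_\infty\to\|\alpha\|$. On $\Gamma$, in inhomogeneous form, $c_n-c_1=db_n$ with $b_n$ bounded, and $\|b_n\|_\infty\leq\|db_n\|_\infty$ because $db_n(g,g)=2b_n(g)-b_n(g^2)$. Now pass to a subsequence along which $c_n$ and $b_n$ converge pointwise.

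\subsection{The Toledo invariant as a finite sum}
If $\partial\Sigma\neq\emptyset$, let $L:=\partial\Sigma$ and $S:=\Sigma$. Otherwise let $L$ be a nonseparating simple closed curve, and $S$ the surface obtained by cutting $\Sigma$ along $L$. Let $\Ll$ be the set of lines in $\widetilde\Sigma$ lying over $L$; their stabilizers are cyclic. Let $\Pp\subset\Ll$ be the set of boundary lines of a copy of $\widetilde S$ in $\widetilde\Sigma$.

Give the interior of $S$ an auxiliary complete hyperbolic metric of finite area, and choose an ideal triangulation. It has $2|\chi(\Sigma)|$ triangles $\Delta_i$ and lifts to a tiling of $\HH^2$ whose vertices, the cusps, we identify with $\Pp$. If $\Delta$ is an ideal triangle with vertices in $\Pp$, we write $c(\Delta)$ for the value of $c$ on these vertices in positive cyclic order. Evaluating a class on ideal triangles is a standard device, going back to Gromov and Thurston.

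\begin{lemma}\label{lem:sum}
If $c\colon\Ll^3\to\RR$ represents $\alpha$ as in \textup{(B2)}, then $\T(\alpha)=\sum_ic(\Delta_i)$. In particular $\T(\alpha)\leq2\|\alpha\|\,|\chi(\Sigma)|$.
\end{lemma}

\begin{proof}
Choose $r$ so that it sends each point of a line $\ell\in\Ll$ to $\ell$. The resulting bounded singular cocycle vanishes on every simplex with an edge in $L$. It is thus a cocycle relative to $L$, and $\T(\alpha)$ is its value on the fundamental class of $(\Sigma,L)$. Truncating the $\Delta_i$ decomposes $S$ into hexagons with every second side in $\partial S$. Cut each hexagon into four triangles by joining alternate vertices. The three outer triangles have an edge in $L$, and the central one contributes $c(\Delta_i)$.
\end{proof}

For example, choose equivariantly for each $\ell\in\Ll$ a point $\xi(\ell)\in\partial\HH^2$ fixed by $\rho_h(\operatorname{Stab}\ell)$. Then $c_h:=\frac12\xi^*\!\orn$ represents $\ks$. On $\Pp$ the map $\xi$ is injective and preserves the cyclic order, so $c_h(\Delta)=\frac12$ for every $\Delta$ with vertices in $\Pp$. Hence
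\begin{equation}\label{eq:fuchsian}
\T(\ks)=|\chi(\Sigma)|\qquad\text{and}\qquad\|\ks\|=\tfrac12 .
\end{equation}
In particular $\ks\neq0$, and so $f_\Sigma|_\Lambda\neq0$ by (B1).

\subsection{Ideal polygons}

\begin{lemma}\label{lem:polygon}
If $\|\alpha\|\leq\lambda/2$ and $\T(\alpha)=\lambda|\chi(\Sigma)|$, then $\alpha-\lambda\ks$ restricts to zero on $\pi_1(S)$.
\end{lemma}

\begin{proof}
Represent $\alpha$ by $c$ with $\|c\|_\infty\leq\lambda/2$. By Lemma~\ref{lem:sum}, $c$ equals $\lambda/2$ on every tile. Let $\Delta$ be any ideal triangle with vertices in $\Pp$. Since the dual tree of the tiling is connected, these are vertices of an ideal polygon made of finitely many tiles, say $m$. Extend $\Delta$ to a second triangulation of this $(m+2)$-gon by diagonals; it also has $m$ triangles. Fixing $v\in\Pp$, the cocycle identity
\[
c(x,y,z)=c(v,x,y)+c(v,y,z)+c(v,z,x)
\]
shows that the sum of $c$ over a triangulation depends only on the sides of the polygon. So the $m$ values of $c$ on the second triangulation add up to $m\lambda/2$, and none exceeds $\lambda/2$. It follows that $c(\Delta)=\lambda/2$. Thus $c=\lambda c_h$ on $\Pp^3$, and $\Pp$ is $\pi_1(S)$-invariant.
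\end{proof}

\begin{prop}\label{prop:wm}
Let $\lambda\geq0$. A representation $\rho$ is weakly maximal with $\T(\rho)=\lambda|\chi(\Sigma)|$ if and only if $f\circ\wrho=\lambda f_\Sigma$ on $\Lambda$.
\end{prop}

\begin{proof}
Put $\alpha:=\rho^*\kg$, $\beta:=\alpha-\lambda\ks$ and $\psi:=f\circ\wrho-\lambda f_\Sigma$. The pullback of $\beta$ to $\widehat\Gamma$ is $[d\psi]$. If $\psi|_\Lambda=0$, then $\beta=0$ by (B1), and \eqref{eq:fuchsian} shows that $\rho$ is weakly maximal with $\T(\rho)=\lambda|\chi(\Sigma)|$.

Conversely, let $\|\alpha\|=\lambda/2$ and $\T(\alpha)=\lambda|\chi(\Sigma)|$. We claim that any two elements of $[\Gamma,\Gamma]$ lie in a subgroup on which $\beta$ vanishes. If $\partial\Sigma\neq\emptyset$, this is Lemma~\ref{lem:polygon}. If $\Sigma$ is closed, the two elements lift to loops in the infinite cyclic covering dual to $L$, which is a chain of copies of $S$. The loops lie in a finite subchain. This subchain is a finite cyclic covering $\Sigma'$ of $\Sigma$, cut along one nonseparating curve. Passing to $\Sigma'$ multiplies $\T$ and $\chi$ by the degree and does not increase the norm, so Lemma~\ref{lem:polygon} applies to $\Sigma'$ and proves the claim.

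By the claim, $\psi|_\Lambda$ is a homomorphism, so $\beta=0$ by (B1). Then $\psi$ is a homomorphism on all of $\widehat\Gamma$, and vanishes on $\Lambda$.
\end{proof}

\subsection{Proof of the main theorem}
For $\gamma\in\Lambda$ and $q\in\NN_0$ we have
\begin{equation}\label{eq:order}
\gamma>_{q,\Sigma}e\quad\Longleftrightarrow\quad f_\Sigma(\gamma)>q .
\end{equation}
Indeed, let $g:=\wrho_h(\gamma)$. If the periodic function $gx-x$ is everywhere $>q$, so is its minimum, and hence $\tau(g)>q$. If $gx\leq x+q$ for some $x$, then $g^nx\leq x+nq$ and $\tau(g)\leq q$.

\begin{prop}\label{prop:M}
Let $\{f\geq C\}\subset M\subset\{f>0\}$. Then $\rho$ is weakly maximal with $\T(\rho)>0$ if and only if there is $q\in\NN_0$ such that $\wrho(\gamma)\in M$ for all $\gamma>_{q,\Sigma}e$. In this case every $q\geq C|\chi(\Sigma)|/\T(\rho)$ has this property.
\end{prop}

\begin{proof}
If $\rho$ is weakly maximal and $\lambda:=\T(\rho)/|\chi(\Sigma)|>0$, then by Proposition~\ref{prop:wm} and \eqref{eq:order}, $\gamma>_{q,\Sigma}e$ implies $f(\wrho(\gamma))>\lambda q$. So any $q\geq C/\lambda$ will do. Conversely, given $q$, we have $f\circ\wrho>0$ on $\{\gamma\in\Lambda\colon f_\Sigma(\gamma)>q\}$. Lemma~\ref{lem:proportional} gives $f\circ\wrho=\lambda f_\Sigma$ on $\Lambda$ with $\lambda>0$, and Proposition~\ref{prop:wm} applies.
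\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:dominants} we may take $M=\check G^{++}$ in Proposition~\ref{prop:M}.
\end{proof}

\begin{rem}\label{rem:independent}
Since \eqref{eq:fuchsian} holds for every hyperbolization, Proposition~\ref{prop:wm} and \eqref{eq:order} show that $f_\Sigma|_\Lambda$ and $\leq_{q,\Sigma}$ do not depend on $\rho_h$. This is \cite[Theorem~1.1]{Order}.
\end{rem}

\section{Uniformity, discreteness and the causal ordering}\label{sec:complements}

\subsection{A gap for the Toledo invariant}
We begin with a classical fact about Fuchsian groups.

\begin{lemma}\label{lem:cross}
Let $a,b\in\widehat\Gamma$ have hyperbolic holonomy. Then $|f_\Sigma([a,b])|$ equals $1$ if their axes cross, and $0$ otherwise.
\end{lemma}

\begin{proof}
The holonomy of $[a,b]$ fixes a point of $\RR\mathbb P^1$. Hence $m:=f_\Sigma([a,b])$ is an integer, and the commutator of matrices $A,B\in\mathrm{SL}(2,\RR)$ representing $a,b$ has a real eigenvalue of sign $(-1)^m$. Also $|m|\leq D(\tau)=1$ by conjugation invariance. So $|m|=1$ if $\operatorname{tr}[A,B]<2$, and $m=0$ otherwise. For $A=\operatorname{diag}(t,t^{-1})$ we have $\operatorname{tr}[A,B]=2-B_{12}B_{21}(t-t^{-1})^2$, and $B_{12}B_{21}>0$ exactly when the fixed points of $B$ separate $0$ from $\infty$.
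\end{proof}

Let $\nu:=\frac12\dim\fp$, let $R$ be the representation of $\check G$ on $\bigwedge^\nu\fg_\CC$, and let $\sigma:=R\otimes R^*$. It is well known that $f(g)$ depends only on the elliptic part of $g$ (cf.~\cite[\S7]{BIW}). We use this in the following form.

\begin{lemma}\label{lem:eigen}
For every $g\in\check G$, both numbers $e^{\pm2i\nu f(g)/\theta}$ are eigenvalues of $\sigma(g)$.
\end{lemma}

\begin{proof}
By the Jordan decomposition \cite[\S IX.7]{Helgason}, after a conjugation $g$ is a commuting product $k\exp(X)\exp(N)$ with $k=\exp(tJ+Y)\in\check K$, $X$ conjugate into $\fp$ and $N$ nilpotent. As $X$ is conjugate to $-X$ and $N$ to $2N$, we get $f(g)=f(k)=\theta t$. On the top exterior power of the $i$-eigenspace of $\operatorname{ad}J$, the element $k$ acts by $e^{i\nu t}$. The operator $R(\exp X\exp N)$ commutes with $R(k)$ and has positive eigenvalues, so $R(g)$ has an eigenvalue $z$ of argument $\nu t$. Being real, it also has the eigenvalue $\bar z$. Hence $(z/\bar z)^{\pm1}$ are eigenvalues of $\sigma(g)$.
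\end{proof}

The next statement replaces the rationality theorem \cite[Theorem~1.3]{WM}. Behind its proof is the familiar principle that a Zariski closed subsemigroup of a linear group is a group.

\begin{prop}\label{prop:gap}
If $f\circ\wrho=\lambda f_\Sigma$ on $\Lambda$, then $\lambda\in\varepsilon\ZZ$, where $\varepsilon:=\pi\theta/\nu$.
\end{prop}

\begin{proof}
Choose $a,b$ with crossing axes. Put $A:=\sigma(\wrho(a))$, $B:=\sigma(\wrho(b))$, $\mu:=e^{2i\nu\lambda/\theta}$ and
\[
u_n:=\det\big([A^n,B^n]-\mu\big),\qquad n\in\ZZ .
\]
By Lemmas~\ref{lem:cross} and~\ref{lem:eigen}, $u_n=0$ for $n\geq1$. But $u_n$ is a finite sum $\sum p_j(n)z_j^n$ with polynomials $p_j$ and $z_j\neq0$, so it satisfies a linear recurrence which can be run backwards. Thus $0=u_0=(1-\mu)^{\dim\sigma}$, and $\mu=1$.
\end{proof}

\subsection{Discreteness and closedness}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
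By Propositions~\ref{prop:wm} and~\ref{prop:gap}, condition (1) says that $f\circ\wrho=\lambda f_\Sigma$ on $\Lambda$ for some $\lambda\geq\varepsilon$. So any $q\geq C/\varepsilon$ works in Proposition~\ref{prop:M}. The commutator map of $\check G$ factors continuously through $G\times G$, so $f(\wrho(\gamma))$ is continuous in $\rho$ for each $\gamma\in\Lambda$. As $f_\Sigma|_\Lambda\neq0$, the condition is closed.

Suppose that such a $\rho$ is not faithful or not discrete. Since $\Gamma$ is torsion free, there are distinct $\gamma_n$ with $\rho(\gamma_n)\to e$. Along a subsequence there are $x^\pm\in\partial\HH^2$ with $\rho_h(\gamma_n)x\to x^+$ for all $x\neq x^-$. Pairs of endpoints of axes are dense among pairs of limit points, so we can choose $a,b$ with crossing axes whose endpoints avoid $x^\pm$. For large $n$ the axis of $\gamma_na\gamma_n^{-1}$ has both endpoints near $x^+$ and misses the axis of $b$. Lemma~\ref{lem:cross} now gives the contradiction
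\[
0=f\big(\wrho([\gamma_na\gamma_n^{-1},b])\big)\longrightarrow f\big(\wrho([a,b])\big)=\pm\lambda .\qedhere
\]
\end{proof}

\begin{rem}
Let $G=\PSL(2,\RR)$, and suppose that for some $q$ the lift $\wrho$ maps $\{\gamma>_{q,\Sigma}e\}$ into $M=\{\tau>q\}$. By the above, $\rho(\Gamma)$ has no elliptic elements, so $\lambda=|\tau(\wrho([a,b]))|$ is an integer in $(0,1]$. Thus $\T(\rho)=|\chi(\Sigma)|$, an equality which characterizes hyperbolizations by Goldman's theorem, in the form \cite[Theorem~3]{BIW}. With Remark~\ref{rem:independent} this gives \cite[Theorem~1.2]{Order}, whose original proof quotes the same result.
\end{rem}

\subsection{The causal ordering}\label{sec:causal}
Let $G$ be of tube type. We use the standard model $\check S=\{z\in V_\CC\colon\bar z=z^{-1}\}$, where $V$ is a Euclidean Jordan algebra with unit $\mathbf 1$ and open symmetric cone $\Omega$ \cite[Chapter~X]{FK}. The group $\check K$ acts linearly and transitively on $\check S$ and multiplies $\det$ by a character, and $\exp(tJ)$ acts by the scalar $e^{\pm it}$. We take the invariant causal structure whose cone at $\mathbf 1$ is $\pm i\overline\Omega$, with the same sign. The vector field of $J$ then points into the interior of every cone.

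As in \cite{Order}, we use a time function: let $\zeta\colon\check R\to\RR$ be a continuous branch of $\pm\arg\det$. Its differential is $\check K$-invariant and is given at $\mathbf 1$ by the trace, which is positive on $\overline\Omega\smallsetminus\{0\}$. So $\zeta$ is larger at the end of a nonconstant causal curve than at its start, and $<$ is a strict partial order.

\begin{proof}[Proof of Theorem~\ref{thm:causal}]
The set $M:=\{g\in\check G\colon gx>x\text{ for all }x\in\check R\}$ is a conjugation invariant semigroup. Let $W$ be the cone of those $X\in\fg$ whose vector field is everywhere interior to the causal cones. It contains $J$, it is open because $\check S$ is compact, and $\exp W\subset M$. By Lemma~\ref{lem:cone}, $\{f\geq C\}\subset M$ for some $C>0$.

Let $g\in M$. The positive continuous function $\zeta(gx)-\zeta(x)$ descends to $\check S$, so $\zeta(g^nx)\to\infty$. Fix $h$ with $f(h)\geq C+D(f)$. If $f(g)\leq0$, then $g^{-n}h\in M$, whence $\zeta(g^nx)<\zeta(hx)$ for all $n\geq1$, a contradiction. So $M\subset\{f>0\}$. By Propositions~\ref{prop:M} and~\ref{prop:gap}, the theorem holds with any integer $q\geq C/\varepsilon$.
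\end{proof}

\end{document}
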